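\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\wbin}[3]{{\vphantom{\begin{bmatrix}#1\\#2\end{bmatrix}}}_{#3}\!
\begin{bmatrix}#1\\#2\end{bmatrix}}

\title[The weight-dependent binomial theorem]
{A short proof of the noncommutative weight-dependent binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05A30; Secondary 05A10, 11B65, 16T30}

\keywords{binomial theorem, commutation relations,
$q$-commuting variables, weight-dependent binomial coefficients}

\begin{document}

\begin{abstract}
A short proof is given of Schlosser's binomial theorem for variables
subject to weight-dependent commutation relations. The relations are
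used only once, to interchange the last two letters of a word, and
no product of weights has to be moved past a variable.
The proof remains valid in any ring in which this interchange is
possible. In particular, it applies to any two invertible elements,
the weights then being conjugates of their commutator.
The version with two weight functions takes one further line.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

If two variables satisfy $yx=qxy$, where $q$ commutes with both, then
\begin{equation}\label{qbin}
(x+y)^n=\sum_{k=0}^n\begin{bmatrix}n\\k\end{bmatrix}_q x^ky^{n-k},
\qquad\text{where}\quad
\begin{bmatrix}n\\k\end{bmatrix}_q=\prod_{j=1}^k\frac{1-q^{n-k+j}}{1-q^j}.
\end{equation}
This formula goes back to H.S.A.~Potter~\cite{P} and
M.P.~Sch\"utzenberger~\cite{Sb}; its history is told in \cite{HMS}.
M.J.~Schlosser~\cite[Th.~1]{S} replaced $q$ by a doubly-indexed family
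of weights $w(s,t)$ whose indices are shifted by $x$ and $y$.
His result, Theorem~\ref{main} below, contains \eqref{qbin} as well as
expansions involving symmetric functions and elliptic functions.
It has since been extended to negative exponents \cite{KSY} and, in the
elliptic case, to more than two variables \cite{S2}.

We know of two proofs. The one in \cite{S} is an induction on $n$
which depends on a rule for moving $x$ across $x^ky^l$. That rule is
established by two auxiliary inductions. The first carries a product of
weights through $x^k$, which reduces matters to $k=0$. In the second,
the product is split, reindexed and carried through $y$.
The other proof, outlined in \cite{S} and recalled in \cite{SY,KSY},
identifies the $2^n$ words in the expansion of $(x+y)^n$ with lattice
paths. One has to show that normal ordering a word produces the weight
of its path, and that the generating function of the paths satisfies
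the recursion of the binomial coefficients. For a related algebra of
Weyl type, Schlosser and M.~Yoo~\cite[Sec.~4]{SY} carry out the normal
ordering by induction on the number of cells of a Ferrers board.

The proof given here needs no paths or boards, no reduction to $k=0$,
and no rule for commuting products of weights with $x$ or $y$.
The point is that interchanging the \emph{last} two letters of $x^ky^lx$
gives back a word of the same shape, so that the required rule follows
for all $k$ from a single equation.
We should say plainly that both earlier proofs are elementary, and that
the gain is one of economy, not a new method. The induction on $n$
is the classical one, the rule \eqref{rule} is Schlosser's, and the
effect of interchanging two adjacent letters is used in
\cite[Sec.~4]{SY}. Our contribution is to combine these so that the
rest of either argument becomes unnecessary.

The contents are arranged as follows. Section~\ref{secthm} gives the
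definitions and the complete proof, which uses no outside result.
Section~\ref{secrings} records that the proof works under a strictly
weaker hypothesis, and Appendix~\ref{app} treats a second weight function.

\section{The commutation relations and the binomial theorem}\label{secthm}

\subsection{The algebra}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.
The definitions are those of \cite{S}.

\begin{definition}\label{defalg}
The associative unital $\C$-algebra $\C_w[x,y]$ has as generators
$x$, $y$ and mutually commuting \emph{weights} $w(s,t)$, $s,t\in\N$,
subject to
\begin{subequations}\label{rel}
\begin{align}
yx&=w(1,1)\,xy,\label{relyx}\\
x\,w(s,t)&=w(s+1,t)\,x,\label{relx}\\
y\,w(s,t)&=w(s,t+1)\,y.\label{rely}
\end{align}
\end{subequations}
\end{definition}

\subsection{The binomial coefficients}
For $s,t\in\N$ put
\begin{equation}\label{bigw}
W(s,0):=1,\qquad W(s,t):=w(s,t)\,w(s,t-1)\cdots w(s,1).
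\end{equation}
The \emph{weight-dependent binomial coefficients} are equal to $1$ for
$n=k=0$, vanish unless $0\le k\le n$, and are otherwise determined by
\begin{equation}\label{rec}
\wbin{n+1}{k}{w}=\wbin{n}{k}{w}+\wbin{n}{k-1}{w}\,W(k,n+1-k)
\qquad(n\in\N_0,\ 0\le k\le n+1).
\end{equation}
Here and below, a term with a vanishing coefficient is simply omitted.

\subsection{The theorem and its proof}

\begin{theorem}[Schlosser]\label{main}
In $\C_w[x,y]$ one has, for every $n\in\N_0$,
\begin{equation}\label{mainid}
(x+y)^n=\sum_{k=0}^n\,\wbin{n}{k}{w}\,x^ky^{n-k}.
\end{equation}
\end{theorem}

\begin{proof}
For $k\ge0$ and $l\ge1$, the relations \eqref{rel} give
\begin{equation}\label{swap}
x^ky^lx=x^ky^{l-1}\,w(1,1)\,xy=w(k+1,l)\,\big(x^ky^{l-1}x\big)\,y.
\end{equation}
The word in parentheses is the left-hand side with $l-1$ in place of $l$.
After $l$ such steps it has become $x^{k+1}$, so that, for all $k,l\ge0$,
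\begin{equation}\label{rule}
x^ky^lx=W(k+1,l)\,x^{k+1}y^l.
\end{equation}
Hence, for any $c_0,\dots,c_n$, and with $c_{-1}=c_{n+1}=0$,
\begin{equation*}
\bigg(\sum_{k=0}^nc_k\,x^ky^{n-k}\bigg)(x+y)
=\sum_{k=0}^{n+1}\big(c_k+c_{k-1}W(k,n+1-k)\big)\,x^ky^{n+1-k}.
\end{equation*}
Thus right multiplication by $x+y$ performs the recursion \eqref{rec}.
Since both sides of \eqref{mainid} equal $1$ for $n=0$, they agree for
all $n$.
\end{proof}

For example,
\begin{equation*}
xy^2x=w(2,2)\,(xyx)\,y=w(2,2)\,w(2,1)\,x^2y^2=W(2,2)\,x^2y^2.
\end{equation*}
In the lattice path picture of \cite{S}, where $x$ is a horizontal and
$y$ a vertical step, \eqref{swap} lowers the last horizontal step by one
unit and collects the weight of the cell it crosses. The cells are
removed from the top of the column downwards, so each weight appears
with its final indices and is never touched again.

\section{Arbitrary rings}\label{secrings}

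After \eqref{swap}, the proof uses nothing but the ring axioms.
In particular, it never interchanges two weights. We have therefore
proved the following statement.

\begin{proposition}\label{propring}
Let $x$, $y$ and $w(s,t)$, $s,t\in\N$, be elements of an associative
unital ring such that
\begin{equation}\label{local}
x^{s-1}y^t\,x=w(s,t)\,x^{s-1}y^{t-1}\,xy\qquad\text{for all $s,t\in\N$.}
\end{equation}
Then \eqref{mainid} holds for all $n\in\N_0$, where the products in
\eqref{bigw} and \eqref{rec} are taken in the order written.
\end{proposition}

If $x$ and $y$ are invertible, \eqref{local} is no restriction at all.

\begin{corollary}\label{corinv}
Let $x$ and $y$ be any two invertible elements of an associative unital
ring. Then \eqref{mainid} holds with
\begin{equation*}
w(s,t)=x^{s-1}y^{t-1}\,\big(yxy^{-1}x^{-1}\big)\,y^{1-t}x^{1-s},
\qquad
W(s,t)=x^{s-1}y^txy^{-t}x^{-s}.
\end{equation*}
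\end{corollary}

\begin{proof}
The first formula is \eqref{local} solved for $w(s,t)$, and the second
is \eqref{rule} solved for $W(s,t)$.
\end{proof}

\begin{remark}
Condition \eqref{local} is strictly weaker than \eqref{rel}.
In the group ring of the free group on $x$ and $y$, with the weights
of Corollary~\ref{corinv}, the elements
\begin{equation*}
y\,w(2,1)=yxyxy^{-1}x^{-2}\qquad\text{and}\qquad
w(2,2)\,y=xy^2xy^{-1}x^{-1}y^{-1}x^{-1}y
\end{equation*}
are distinct reduced words, so \eqref{rely} fails.
In this example the $W(s,t)$ are classical objects. They are among the
Schreier generators of the commutator subgroup for the coset
representatives $x^ky^l$, and \eqref{rule} is a step of the
Reidemeister--Schreier rewriting process (cf.\ \cite[Sec.~2.3]{MKS}).
\end{remark}

\appendix

\section{A second weight function}\label{app}

Following \cite[Appendix~A]{S}, we adjoin to $\C_w[x,y]$ further weights
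$v(s,t)$, $s\in\N_0$, $t\in\N$, which commute with all weights and satisfy
\begin{equation}\label{relv}
x\,v(s,t)=v(s+1,t)\,x,\qquad y\,v(s,t)=v(s,t+1)\,y.
\end{equation}
The resulting algebra is denoted by $\C_{v,w}[x,y]$. Its binomial
coefficients have the same initial and vanishing conditions as before,
and obey
\begin{equation}\label{recv}
\wbin{n+1}{k}{v,w}=\wbin{n}{k}{v,w}\,v(k,n+1-k)
+\wbin{n}{k-1}{v,w}\,W(k,n+1-k)
\end{equation}
for $n\in\N_0$ and $0\le k\le n+1$.

\begin{theorem}[Schlosser]
In $\C_{v,w}[x,y]$ one has, for every $n\in\N_0$,
\begin{equation*}
\big(x+v(0,1)\,y\big)^n=\sum_{k=0}^n\,\wbin{n}{k}{v,w}\,x^ky^{n-k}.
\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{rule} and \eqref{relv},
\begin{equation*}
x^ky^l\big(x+v(0,1)\,y\big)=W(k+1,l)\,x^{k+1}y^l+v(k,l+1)\,x^ky^{l+1}.
\end{equation*}
So right multiplication by $x+v(0,1)\,y$ performs the recursion
\eqref{recv}, and for $n=0$ both sides equal $1$.
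\end{proof}

\end{document}
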